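# A short, dimension-free proof of the greedy adversarial equilibrium theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mangoubi and Vishnoi proved that every bounded function with Lipschitz Hessian has a greedy adversarial equilibrium, and that one can be found with polynomially many oracle calls. We give a short proof using only Taylor's theorem, Cauchy–Schwarz and Markov's inequality. The main observation is that the min-player never has to escape a saddle point: her first- and second-order conditions both hold as soon as a random move gains little on average. The resulting oracle bound is independent of the dimension, and the restriction on the smoothing radius disappears.

## 1. The theorem

### Definitions

Let $f:\mathbb R^d\times\mathbb R^d\to[-b,b]$ be $C^2$ with $L$-Lipschitz Hessian, where $b,L>0$. Throughout, $\zeta\sim N(0,I_d)$, $r_+=\max(r,0)$, and matrix norms are operator norms. For a unit vector $u$, write $\partial_uF=\langle\nabla F,u\rangle$ and $\partial_u^2F=u^\top(\nabla^2F)u$. The following notions are from [MV, Section 2].

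Consider a continuous path in $\mathbb R^d$ that is differentiable, with unit speed, at all but finitely many times. It is **$\alpha$-greedy** for $F=f(x,\cdot)$ if, wherever it is differentiable, its position $z$ and velocity $u$ satisfy

$$
\partial_uF(z)\ge-\alpha\qquad\text{and}\qquad\Big[\ \partial_uF(z)>\alpha\quad\text{or}\quad\partial_u^2F(z)>\sqrt{L\alpha}\ \Big].\tag{1}
$$

A one-point path is greedy. The **greedy max** $g_\alpha(x,y)$ is the supremum of $f(x,z)$ over the endpoints $z$ of $\alpha$-greedy paths that start at $y$.

A pair $(x^*,y^*)$ is an **$(\alpha,\sigma)$-greedy adversarial equilibrium** if

$$
\|\nabla_yf(x^*,y^*)\|\le\alpha,\qquad\lambda_{\max}\big(\nabla_y^2f(x^*,y^*)\big)\le\sqrt{L\alpha},\tag{2}
$$

$$
\|\nabla S(x^*)\|\le\alpha,\qquad\lambda_{\min}\big(\nabla^2S(x^*)\big)\ge-\sqrt\alpha,\tag{3}
$$

where

$$
S(x)=\mathbb E\,\min\{g_\alpha(x+\sigma\zeta,y^*),\ g_\alpha(x^*,y^*)\}.
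$$

Two conventions need comment.

* **The second derivative in (1).** In [MV] it is written $\frac{d^2}{dt^2}F(\varphi(t))$, where $\varphi$ is the path. On straight segments this equals $\partial_u^2F$. On a curved path the chain rule would add $\langle\nabla F,\varphi''\rangle$. The argument of [MV] omits this term when it asserts that no greedy path leaves an approximate local maximum (Section 4.4 and Proposition 7.6 there), and we omit it too. The appendix shows that nothing true is lost. With the term included, the existence statement still holds, but the algorithmic statement is false.
* **Measurability.** As in [MV], the expectation defining $S$ is taken to exist. Alternatively, read it as an inner integral. The proof is then unchanged, except that each function to which Lemma 2 is applied is replaced by its measurable envelope.

### Statement

**Theorem 1.** *Let $\varepsilon,\sigma>0$ and*

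$$
T=\Big\lceil160\,b^2\max\Big\{\frac1{\sigma^2\varepsilon^2},\ \frac1{\sigma^4\varepsilon}\Big\}\Big\rceil .
$$

*There is a randomized algorithm that, from any starting point, makes*

$$
O\Big(T+\frac{b(b+L)\,T^2}{\varepsilon^2}+\frac{b\sqrt L\,T^3}{\varepsilon^{3/2}}\Big)
$$

*evaluations of $f$, $\nabla_yf$ and $\nabla_y^2f$. With probability at least $9/10$, it outputs a number $\varepsilon^*\in[\varepsilon/2,\varepsilon]$ and an $(\varepsilon^*,\sigma)$-greedy adversarial equilibrium. In particular, such an equilibrium exists.*

### Previous work

Theorem 1 contains the main theorem of Mangoubi and Vishnoi [MV, Theorem 3.1]. That theorem assumes $\sigma\le1/\sqrt{\varepsilon d}$, guarantees $\varepsilon^*\le\varepsilon$, and uses $\mathrm{poly}(1/\varepsilon,d,b,L,1/\sigma)$ evaluations. Theirs is the only proof I know of. All numbering and comparisons here refer to the arXiv version; I have not seen the text of the journal version.

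Their algorithm combines random search with perturbed stochastic gradient descent. Its analysis takes ten lemmas and propositions and eleven tuned parameters. It uses Gaussian concentration and imports the saddle-escape analysis of Jin, Netrapalli, Ge, Kakade and Jordan [JNGKJ]. A separate comparison argument then transfers second-order stationarity from a computable surrogate to the greedy max.

Keswani, Mangoubi, Sachdeva and Vishnoi [KMSV] gave an accept–reject algorithm with dimension-independent cost for a different equilibrium notion. Their greedy paths are first order, and (3) is replaced by the requirement that a random proposal rarely gives a significant improvement.

### What is new

Because of the truncation in its definition, $S$ is a constant minus the Gaussian average of a bounded *nonnegative* function. Where such an average is small, its gradient and its Hessian are both small (Lemma 2). Random search alone therefore gives both parts of (3). This removes the stochastic gradient descent, the saddle-escape theorem, the concentration bounds and the comparison argument.

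The shorter proof also gives more. It allows every $\sigma>0$. For $\varepsilon,\sigma\le1\le b,L$, the number of evaluations is

$$
O\big(L\,b^7\,\varepsilon^{-7.5}\sigma^{-12}\big),\qquad\text{compared with}\qquad O\big(d^8L^2b^{37}\varepsilon^{-19}\sigma^{-132}\big)\ \text{ in [MV]}.
$$

We keep several ideas from [MV]: the ascent routine, the slowly increasing tolerance, Gaussian proposals that are accepted when they help, and a lower bound on $g$ that is tight at the current point. Returning a random iterate is a device of Ghadimi and Lan [GL]. The Gaussian derivative formulas (4) are standard; see [NS, BG]. No result from these papers is assumed below.

## 2. Proof of Theorem 1

### A small Gaussian average has small derivatives

**Lemma 2.** *Let $D:\mathbb R^d\to[0,2b]$ be measurable, and let $\bar D(x)=\mathbb E\,D(x+\sigma\zeta)$. Then for every $x$,*

$$
\|\nabla\bar D(x)\|^2\le\frac{2b\,\bar D(x)}{\sigma^2},\qquad\|\nabla^2\bar D(x)\|^2\le\frac{4b\,\bar D(x)}{\sigma^4}.
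$$

*Proof.* Fix a unit vector $u$ and put $Z=\langle u,\zeta\rangle\sim N(0,1)$. Differentiating

$$
\bar D(x)=(2\pi\sigma^2)^{-d/2}\int D(w)\,e^{-\|w-x\|^2/(2\sigma^2)}\,dw
$$

under the integral sign gives

$$
\partial_u\bar D(x)=\sigma^{-1}\,\mathbb E\big[D(x+\sigma\zeta)\,Z\big],\qquad\partial_u^2\bar D(x)=\sigma^{-2}\,\mathbb E\big[D(x+\sigma\zeta)\,(Z^2-1)\big].\tag{4}
$$

Apply Cauchy–Schwarz, using $D^2\le2bD$, $\mathbb EZ^2=1$ and $\mathbb E(Z^2-1)^2=2$. Then maximize over $u$. ∎

### The max-player's response

Call $(x,y)$ **$\beta$-stable** if

$$
\|\nabla_yf(x,y)\|<\beta\qquad\text{and}\qquad\lambda_{\max}\big(\nabla_y^2f(x,y)\big)<\sqrt{L\beta}.
$$

A stable pair stays stable when $\beta$ increases. By continuity, the two inequalities hold in a neighbourhood of $y$. There (1), with $\alpha=\beta$, fails in every direction, so no $\beta$-greedy path leaves $y$. Hence

$$
(x,y)\text{ is }\beta\text{-stable}\quad\Longrightarrow\quad g_\beta(x,y)=f(x,y).\tag{5}
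$$

**Lemma 3.** *Let $0<\alpha<\beta$, $\delta=\beta-\alpha$ and $K=4b+L$. There is a deterministic routine $\mathrm{Climb}(x,y;\alpha,\beta)$ that returns a point $y'$ such that $(x,y')$ is $\beta$-stable and $f(x,y')\le g_\alpha(x,y)$. It evaluates $\nabla_yf$ and $\nabla_y^2f$ at no more than*

$$
1+\frac{4bK}{\alpha\delta}+\frac{16\,b\beta\sqrt L}{\sqrt\alpha\,\delta^2}
$$

*points.*

*Proof.* Let $F=f(x,\cdot)$. For a point $z$ and a unit vector $u$, put $h(t)=F(z+tu)$. Then $h''$ is $L$-Lipschitz, so Taylor's theorem gives

$$
|h''(t)|\le|h(t+1)+h(t-1)-2h(t)|+L/3\le K.
$$

Start at $z=y$. While $(x,z)$ is not $\beta$-stable, move from $z$ to $z+su$, with $u$ and $s$ chosen as follows.

1. If $\|\nabla F(z)\|\ge\beta$, take $u=\nabla F(z)/\|\nabla F(z)\|$ and $s=\delta/(2K)$. On $[0,s]$ we have $h'\ge\beta-Ks>\alpha$. So $F$ increases by at least $\alpha\delta/(2K)$.

2. Otherwise $\lambda_{\max}(\nabla^2F(z))\ge\sqrt{L\beta}$. Take a top unit eigenvector $u$ with $h'(0)\ge0$, breaking ties lexicographically, and take $s=\delta/(2\sqrt{L\beta})$. On $[0,s]$,
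$$
h''\ge\sqrt{L\beta}-Ls=\sqrt L\,\frac{\alpha+\beta}{2\sqrt\beta}>\sqrt{L\alpha},
$$
and hence $h'\ge0$. So $F$ increases by at least $\tfrac12\sqrt{L\alpha}\,s^2=\sqrt\alpha\,\delta^2/(8\beta\sqrt L)$.

The total increase of $F$ is at most $2b$, which gives the stated count. Let $y'$ be the final point. Every segment satisfies (1), so the path from $y$ to $y'$ is $\alpha$-greedy, and $f(x,y')\le g_\alpha(x,y)$. ∎

### The algorithm

Put $\varepsilon_i=\frac\varepsilon2\big(1+\frac iT\big)$, and let $(x_0,y_0)$ be any starting point.

> Set $x_1=x_0$ and $y_1=\mathrm{Climb}(x_0,y_0;\varepsilon_0,\varepsilon_1)$.
>
> For $i=1,\dots,T$:
> * Draw a fresh $\zeta_i\sim N(0,I_d)$. Set $x'=x_i+\sigma\zeta_i$ and $y'=\mathrm{Climb}(x',y_i;\varepsilon_i,\varepsilon_{i+1})$.
> * If $f(x',y')<f(x_i,y_i)$, set $(x_{i+1},y_{i+1})=(x',y')$. Otherwise set $(x_{i+1},y_{i+1})=(x_i,y_i)$.
>
> Draw $I$ uniformly from $\{1,\dots,T\}$. Output $(x_I,y_I)$ and $\varepsilon^*=\varepsilon_I$.

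**Cost.** There are $T+1$ evaluations of $f$ and $T+1$ calls to Climb. Each call has $\alpha\ge\varepsilon/2$, $\beta\le3\varepsilon/2$ and $\delta=\varepsilon/(2T)$. Lemma 3 gives the bound in Theorem 1.

**Correctness.** Clearly $\varepsilon^*\in[\varepsilon/2,\varepsilon]$. By induction, $(x_i,y_i)$ is $\varepsilon_i$-stable for every $i$. So the output satisfies (2) with $\alpha=\varepsilon^*$.

To prove (3), put

$$
v_i=f(x_i,y_i),\qquad D_i(w)=\big(v_i-g_{\varepsilon_i}(w,y_i)\big)_+\in[0,2b].
$$

By (5), $v_i=g_{\varepsilon_i}(x_i,y_i)$. The function $S$ associated with the output is therefore exactly

$$
S=v_I-\bar D_I.
$$

In round $i$, Lemma 3 gives $f(x',y')\le g_{\varepsilon_i}(x',y_i)$, so

$$
D_i(x_i+\sigma\zeta_i)\le\big(v_i-f(x',y')\big)_+=v_i-v_{i+1}.
$$

Averaging over $\zeta_i$,

$$
\bar D_i(x_i)\le\Delta_i:=\mathbb E\,[\,v_i-v_{i+1}\mid x_i,y_i\,].
$$

The $\Delta_i$ are nonnegative, and their expectations telescope:

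$$
\mathbb E\,\Delta_I=\frac1T\,\mathbb E\,[v_1-v_{T+1}]\le\frac{2b}T.
$$

By Markov's inequality, with probability at least $9/10$ we have $\bar D_I(x_I)\le\Delta_I\le20b/T$. In that event, Lemma 2 and the choice of $T$ give

$$
\|\nabla S(x_I)\|^2\le\frac{40b^2}{\sigma^2T}\le\Big(\frac\varepsilon2\Big)^2,\qquad\|\nabla^2S(x_I)\|^2\le\frac{80b^2}{\sigma^4T}\le\frac\varepsilon2.\tag{6}
$$

Since $\varepsilon^*\ge\varepsilon/2$, this proves (3) with $\alpha=\varepsilon^*$, and with it Theorem 1. ∎

## Appendix. The other reading of the second derivative

This appendix is not used in the proof of Theorem 1. It only justifies the first convention in Section 1.

In the **curved reading**, the term $\partial_u^2F$ in (1) is replaced by

$$
(F\circ\varphi)''=\partial_u^2F+\langle\nabla F,\varphi''\rangle,
$$

with one-sided derivatives where two smooth pieces meet. Write $\tilde g_\alpha$ for the resulting greedy max. A path can now qualify as greedy merely by turning sharply, however small the gradient is.

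**Lemma 4.** *Let $d\ge2$ and $\alpha>0$. Suppose that $\nabla F\ne0$ and $\partial_uF\ge0$ on a segment $[p,q]$ with unit direction $u$. Then in the curved reading some $\alpha$-greedy path leads from $p$ to $q$.*

*Proof.* Fix $z\in[p,q]$ and put $G=\nabla F(z)$. Call a unit vector $v$ *good* if $\langle G,v\rangle\ge0$ and $v$ is not parallel to $G$. For good $v$, choose a unit vector $n\perp v$ with $\langle G,n\rangle>0$. Then choose $\kappa>0$ with

$$
\partial_v^2F(z)+\kappa\langle G,n\rangle>\sqrt{L\alpha}.
$$

Join the ends of a short segment of direction $v$ by the minor circular arc of curvature $\kappa$ that bulges towards $-n$. As both ends tend to $z$, we have $(\varphi,\varphi',\varphi'')\to(z,v,\kappa n)$ uniformly on the arc. So the arc is $\alpha$-greedy once its ends are close enough to $z$.

If $u$ is good, this handles every subsegment of $[p,q]$ close to $z$. Otherwise $G$ is a positive multiple of $u$. In that case, first replace the subsegment by two legs in the good directions $(u\pm e)/\sqrt2$, where $e\perp u$ is a fixed unit vector. By compactness, $[p,q]$ splits into finitely many subsegments handled in one of these ways. ∎

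**Proposition 5 (existence still holds).** *In the curved reading, for all $\varepsilon,\sigma>0$ there is an $(\varepsilon^*,\sigma)$-greedy adversarial equilibrium with $\varepsilon^*\in[\varepsilon/2,\varepsilon]$.*

*Proof.* For $d=1$, unit-speed paths are piecewise linear, so the two readings agree. Let $d\ge2$. Choose $(x,y)$ with $\tilde g_\varepsilon(x,y)\le\inf\tilde g_\varepsilon+20b/T$. Run $\mathrm{Climb}(x,y;\varepsilon/2,\varepsilon)$, stopping at the first iterate $y'$ for which $(x,y')$ satisfies (2) with $\alpha=\varepsilon$.

On a step of type 1, $h'>0$ throughout. On a step of type 2, the failure of (2) gives $h''(0)>\sqrt{L\varepsilon}$. So an initial piece of that step is $\varepsilon$-greedy, and $h'>0$ on the rest. By Lemma 4, some $\varepsilon$-greedy path leads from $y$ to $y'$.

Concatenating paths gives $\tilde g_\varepsilon(x,y')\le\tilde g_\varepsilon(x,y)$. Hence $D(w)=(\tilde g_\varepsilon(x,y')-\tilde g_\varepsilon(w,y'))_+$ is at most $20b/T$ everywhere. As in (6), Lemma 2 gives (3) at $(x,y')$ with $\alpha=\varepsilon$. ∎

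**Proposition 6 (the algorithmic statement fails).** *Take $d=2$, $\sigma=1$, $\varepsilon=1/10$, $b=3$ and a suitable absolute constant $L$. In the curved reading, no algorithm with a bounded number of evaluations finds, for every admissible $f$ and with probability at least $9/10$, an $(\alpha,\sigma)$-greedy adversarial equilibrium with $\alpha\le\varepsilon$.*

These parameters satisfy the hypothesis $\sigma\le1/\sqrt{\varepsilon d}$ of [MV].

*Proof.* Here subscripts on $x,y,\zeta$ denote coordinates. Let $\psi:\mathbb R\to[0,1]$ be a smooth unimodal bump supported in $[-\frac13,\frac13]$, with $\psi(0)=1$. For an integer $k$ and $w\in W=\{1\pm\sin,\ 1\pm\cos\}$, put

$$
f_{k,w}(x,y)=\tfrac1{20}\tanh y_1+\psi(y_2-k)\,w(x_1).
$$

These functions are bounded by $3$, and their Hessians share a Lipschitz constant $L$. Since $\nabla_yf_{k,w}$ never vanishes, (2) forces $\alpha>0$. Lemma 4, applied to the segment from $y$ to $(y_1,k)$, gives $\tilde g_\alpha(x,y)\ge w(x_1)-\frac1{20}$. Also $f_{k,w}\le w(x_1)+\frac1{20}$. Therefore

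$$
|\tilde g_\alpha(x,y)-w(x_1)|\le\tfrac1{20}\qquad\text{for all }x,y.
$$

Fix a candidate $(x^*,y^*)$ and put $a=x_1^*$. By (4), the first coordinate of $\nabla S(x^*)$ is within $1/10$ of

$$
G_w=\mathbb E\big[\zeta_1\min\{w(a+\zeta_1)-w(a),\,0\}\big].
$$

The identity $\min(r,0)-\min(-r,0)=r$ gives

$$
G_{1+\sin}-G_{1-\sin}=e^{-1/2}\cos a,\qquad G_{1+\cos}-G_{1-\cos}=-e^{-1/2}\sin a.
$$

So some $w\in W$ has $|G_w|\ge e^{-1/2}/(2\sqrt2)>1/5$. For this $w$, the candidate violates (3) for every $k$ and every $\alpha\in(0,1/10]$.

Suppose an algorithm makes at most $Q\ge1$ queries. Choose $k\in\{1,\dots,10Q\}$ and $w\in W$ uniformly and independently. Compare its run on $f_{k,w}$ with its run on $\frac1{20}\tanh y_1$, using the same random bits. Each query of the second run meets the support of $\psi(y_2-k)$ for at most one $k$. So the runs differ with probability at most $1/10$.

The output of the second run is independent of $(k,w)$, so it is an equilibrium for $f_{k,w}$ with probability at most $3/4$. The algorithm's average success probability is thus at most $3/4+1/10<9/10$. ∎
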